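\documentclass[fontsize=11pt,DIV=12]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skalar}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}

\title{Convergence to stable laws for multidimensional stochastic recursions: the case of Liapunov exponents of both signs}
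\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random difference equation
$$R_n=M_nR_{n-1}+Q_n,\qquad n\in\Z,$$
with i.i.d.\ coefficients in $GL(d,\R)\times\R^d$, when the matrices have both positive and negative Liapunov exponents and none equal to zero. The equation contracts in neither direction of time, and its stationary solution depends on the past and on the future. Under density and irreducibility assumptions we prove that this solution is regularly varying and that $S_n=R_1+\dots+R_n$, after normalization, has a stable limit law. The index is
$$\kappa=\min\{\kappa_+,\kappa_-,1\},$$
where $\kappa_\pm$ are two exponents of Kesten's type. In particular, the mean is never finite. If $\kappa_\pm>1$, the extremes are caused by near tangencies of the stable and unstable subspaces, and $S_n/n$ converges to a Cauchy law. We also treat the transition $\min\kappa_\pm=1$, where the normalization is $n\log n$, and determine exactly when the limit is nondegenerate.
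\end{abstract}

\section{Introduction}

Consider independent copies $(M_n,Q_n)_{n\in\Z}$ of a random element $(M,Q)$ of $GL(d,\R)\times\R^d$, and the random difference equation (RDE)
\begin{equation}\label{RDE}
R_n=M_nR_{n-1}+Q_n,\qquad n\in\Z.
\end{equation}
Put $\Pi_n=M_n\cdots M_1$ and write $\sigma_1\ge\dots\ge\sigma_d$ for singular values. Under a logarithmic moment condition the Liapunov exponents
$$\beta_j=\lim_{n\to\infty}n^{-1}\log\sigma_j(\Pi_n),\qquad 1\le j\le d,$$
exist almost surely and in $L^1$.

If $\beta_1<0$, the stationary solution is a Markov chain, and Kesten \cite{Kesten} discovered that it typically has a power tail, whose index can be any positive number. See \cite{Goldie,BDGHU,AM,GL16} for later versions of his theorem. Stable limit laws for $S_n=R_1+\dots+R_n$ were obtained in \cite{GL08} for $d=1$, in \cite{BDG} for similarities, by Damek, Mentemeier, Mirek and Zienkiewicz \cite{DMMZ} under density assumptions, and by Gao, Guivarc'h and Le Page \cite{GGL} for strongly irreducible proximal matrices. If $\beta_d>0$, the equation contracts after time is reversed. The critical case $\beta_1=0$, where the invariant measure is infinite, is the subject of recent work \cite{ABP,GMX}.

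This article deals with the remaining case in which no exponent vanishes:
$$\beta_p>0>\beta_{p+1}\qquad\text{for some }1\le p\le d-1 .$$
It is the typical situation for volume preserving matrices of even dimension. The Markov chain defined by an irreducible RDE then has no stationary law \cite{BP}. Nevertheless \eqref{RDE} has exactly one stationary solution, as was shown by Arnold and Crauel \cite{AC}, see also \cite[Section 5.6]{Arnold}. This solution describes the interior of long two-point boundary value problems, and equations of this saddle type occur in economic models with random coefficients \cite{Neusser}. To our knowledge, neither its tail nor the behavior of its Birkhoff sums has been determined.

We determine both for matrices with a density. The solution $R_0$ is the intersection point of two independent random affine subspaces: $U_0$, of dimension $p$, is a function of the past, and $V_0$, of dimension $d-p$, is a function of the future. So $R_0$ can be large because $U_0$ is far away, because $V_0$ is far away, or because the two nearly share a direction. These mechanisms have tail indices $\kappa_+$, $\kappa_-$ and $1$. The third has no counterpart for contracting recursions. When it dominates, the index equals $1$ whatever the law of the coefficients, and the empirical means have a Cauchy limit, even if $M$, $M^{-1}$ and $Q$ are bounded.

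The law of $U_0$ is a stationary measure on an affine Grassmannian. Such measures were shown by Benoist and Bru\`ere \cite{BB} to exist, for compactly supported Zariski dense laws, exactly when $\beta_{p+1}<0$. As a by-product we prove Kesten's theorem for them under our assumptions (Proposition \ref{prop:U}). The angle between Oseledets subspaces was studied for $d=2$ by Bochi and Lessa \cite{BL}, from the point of view of logarithmic integrability. The index $1$, and the use of moments of order less than $1$, are familiar from resolvents of random self-adjoint operators \cite{AiM,AW}.

Section \ref{sect:prior} collects the results we compare with or use, and Section \ref{sect:statement} contains our theorems. They are proved in Sections \ref{sect:construction} to \ref{sect:nondeg}.

\section{Prior results}\label{sect:prior}

We write $\R^d_*=\R^d\setminus\{0\}$, and $\Gr_p$ for the Grassmannian of $p$-dimensional subspaces. On $O(d)$ and its homogeneous spaces, $\int f$ and ``a.e.''\ refer to the uniform distribution. Affine subspaces are called flats.

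The following theorem on the contracting case is quoted only for comparison.

\begin{theorem}[\cite{GL16,GGL}; see \cite{AM,DMMZ} for densities]
Let $d\ge2$ and $\beta_1<0$. Suppose that the support of $M$ generates a strongly irreducible proximal semigroup, that $x\mapsto Mx+Q$ has no deterministic fixed point, and that $\lim_n(\E\norm{\Pi_n}^\kappa)^{1/n}=1$ for some $\kappa>0$. Let $\norm M$, $\norm{M^{-1}}$ and $|Q|$ have a finite moment of order greater than $\kappa$. Then $t^\kappa\Prob(R_0/t\in\cdot)$ has a nonzero vague limit on $\R^d_*$. If $\kappa<2$, then $n^{-1/\kappa}S_n$, suitably centered, converges to a $\kappa$-stable law.
\end{theorem}

Write $g_n$ for the map $x\mapsto M_nx+Q_n$, put $g_{n,k}=g_n\cdots g_{k+1}$ for $k\le n$, and let $\Pi_{n,k}$ be its linear part. Suppose that $\E\log^+\norm{M^{\pm1}}<\infty$ and $\beta_p>0>\beta_{p+1}$, and set $q=d-p$. By the theorem of Oseledets \cite[Chapter 3]{Arnold}, there are a.s.\ splittings $\R^d=E_n\oplus F_n$ with $\dim E_n=p$, $M_nE_{n-1}=E_n$ and $M_nF_{n-1}=F_n$. Vectors in $F_n$ tend to $0$ exponentially fast under $\Pi_{k,n}$ as $k\to\infty$, and all other vectors tend to infinity. The same holds for $E_n$ and $\Pi_{n,k}^{-1}$ as $k\to-\infty$. Hence $E_n$ is a function of $(g_k)_{k\le n}$, and $F_n$ is a function of $(g_k)_{k>n}$.

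\begin{proposition}[James \cite{James}]\label{prop:James}
Let $p'+q'\le d'$ and $l=\min\{p',q'\}$. The principal angles $0\le\theta_1\le\dots\le\theta_l\le\pi/2$ between independent uniform subspaces of $\R^{d'}$ of dimensions $p'$ and $q'$ have density proportional to
$$\prod_{i<j}(\cos^2\theta_i-\cos^2\theta_j)\prod_i(\cos\theta_i)^{|p'-q'|}(\sin\theta_i)^{d'-p'-q'}.$$
Given the angles, the pair is uniformly distributed on a single $O(d')$-orbit.
\end{proposition}

For $E\in\Gr_p$ and $F\in\Gr_q$ let $N(E,F)=1/\sin\theta_1$. This is the norm of each of the two projections associated with $\R^d=E\oplus F$. Since the density above is bounded, for every $F$,
\begin{equation}\label{Ntail}
\int\1\{N(E,F)>t\}\,dE\le C/t,\qquad t>0 .
\end{equation}
Here and below $C,c$ are positive constants which may change from line to line.

\begin{proposition}[Wiener--Ikehara, Landau; see \cite{Widder}]\label{prop:Tauber}
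Let $\nu$ be a finite positive measure on $(0,\infty)$ such that $\int x^s\nu(dx)$ converges for $0<\Re s<\alpha$. If $\int x^s\nu(dx)-c_0/(\alpha-s)$ extends holomorphically to a neighborhood of the line $\Re s=\alpha$, then $t^\alpha\nu(t,\infty)\to c_0/\alpha$. If $c_0=0$, the integral converges for some $s>\alpha$.
\end{proposition}

(The first assertion is the usual Wiener--Ikehara theorem for $x^{\alpha+1}\nu(dx)$, followed by an integration by parts.) We also use the Krein--Rutman theorem \cite[Theorem 19.3]{Deimling}: if a compact operator maps all nonzero elements of a cone into its interior, then its spectral radius is an algebraically simple and strictly dominant eigenvalue, with an interior eigenvector and a positive eigenfunctional.

\section{Statement of results}\label{sect:statement}

The following assumptions are in force from now on.
\begin{itemize}
\item[(A1)] There is $n_0\ge1$ such that, with $L=\prod_{j=1}^{n_0}(1+\norm{M_j}+|Q_j|)$, the measure $\E(L^r;\,\Pi_{n_0}\in\cdot)$ has a bounded Lebesgue density for every $r\ge0$.
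\item[(A2)] For some $n$, the law of $\Pi_n$ dominates a positive multiple of Lebesgue measure on a neighborhood of a positive scalar matrix.
\item[(A3)] $\Prob(Mx+Q=x)<1$ for all $x\in\R^d$.
\item[(A4)] $\beta_p>0>\beta_{p+1}$ for some $1\le p\le d-1$.
\end{itemize}

\begin{remark}
Condition (A1) holds with $n_0=1$ if $M$ is a nondegenerate Gaussian matrix, or has a bounded density with bounded support, and $Q$ is bounded, or is independent of $M$ and has all moments. The vector $Q$ may be constant. Condition (A2) is the minorization condition of \cite{AM,DMMZ}, centered at a scalar matrix so that it also provides irreducibility. It excludes uniformly hyperbolic matrices. The upper bound in (A1) is not required in the contracting theory. Here it controls the angle between $E_0$ and $F_0$, and we make no claim about singular laws.
\end{remark}

For $m\in GL(d,\R)$ and a subspace $E$, let $m_E:E^\perp\to(mE)^\perp$ be $m$ followed by the orthogonal projection. Define
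\begin{align*}
\rho_+(s)&=\lim_{n\to\infty}\Big(\sup_{E\in\Gr_p}\E\norm{(\Pi_n)_E}^s\Big)^{1/n},&&0\le s<\infty,\\
\rho_-(s)&=\lim_{n\to\infty}\Big(\sup_{F\in\Gr_q}\E\norm{(\Pi_n^{-1})_F}^s\Big)^{1/n},&&0\le s<2 .
\end{align*}
We shall see that these functions are finite and log-convex, that they are less than $1$ for small $s>0$, and that for $0\le s<1$ simply
\begin{equation}\label{rho:sigma}
\rho_+(s)=\lim_{n\to\infty}\big(\E\,\sigma_{p+1}(\Pi_n)^{s}\big)^{1/n},\qquad
\rho_-(s)=\lim_{n\to\infty}\big(\E\,\sigma_{p}(\Pi_n)^{-s}\big)^{1/n}.
\end{equation}
Put $\kappa_\pm=\sup\{s:\rho_\pm(s)<1\}$ and $\kappa=\min\{\kappa_+,\kappa_-,1\}$. There are three cases, and in each we define a function $G$ and a sequence $t_n$ with $nG(t_n)\to1$:
$$\begin{array}{llll}
\text{(I)}&\min\kappa_\pm<1:&\quad G(t)=t^{-\kappa},&\quad t_n=n^{1/\kappa};\\[2pt]
\text{(II)}&\min\kappa_\pm=1:&\quad G(t)=t^{-1}\log t,&\quad t_n=n\log n;\\[2pt]
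\text{(III)}&\min\kappa_\pm>1:&\quad G(t)=t^{-1},&\quad t_n=n .
\end{array}$$

Let $(R_n)_{n\in\Z}$ be the stationary solution of \eqref{RDE}; its construction is recalled in Section \ref{sect:construction}. Write $\omega=(g_n)_{n\in\Z}$ for the sequence of coefficients, an element of the Polish product space $\Omega$. Its past and future are $\omega^-=(g_n)_{n\le0}$ and $\omega^+=(g_n)_{n\ge1}$. The first theorem is proved in Section \ref{sect:tail}, where $\Lambda$ is described explicitly.

\begin{theorem}\label{thm:tail}
Under \emph{(A1)--(A4)} there is a measure $\Lambda$ on $\R^d_*\times\Omega$, finite on $\{|y|>\epsilon\}$ for all $\epsilon>0$, such that
\begin{equation}\label{tail}
\lim_{t\to\infty}\frac{\E\,\Phi(R_0/t,\omega)}{G(t)}=\int\Phi(y,\omega)\,\Lambda(dy,d\omega)
\end{equation}
for every bounded continuous $\Phi$ vanishing for small $|y|$. The projection of $\Lambda$ to $\R^d_*$ is equivalent to Lebesgue measure. In particular, $R_0$ is regularly varying with index $\kappa\le1$, and for all $v\ne0$
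$$0<\lim_{t\to\infty}\frac{\Prob(\skalar{v,R_0}>t)}{G(t)}<\infty .$$
In cases \emph{(II)} and \emph{(III)}, $\Lambda$ is invariant under $(y,\omega)\mapsto(-y,\omega)$.
\end{theorem}

Our main theorem is proved in Sections \ref{sect:stable} and \ref{sect:nondeg}. Put $\mm(t)=\E\big(R_0/(1+|R_0/t|^2)\big)$.

\begin{theorem}\label{thm:stable}
Assume \emph{(A1)--(A4)}. The series $W=\sum_{k\ge1}\Pi_ky$ converges $\Lambda$-a.e., and
\begin{equation}\label{Ckappa}
C_\kappa(v)=\int\Big(\big(e^{i\skalar{v,y}}-1\big)e^{i\skalar{v,W}}-\1_{\{\kappa=1\}}\frac{i\skalar{v,y}}{1+|y|^2}\Big)\Lambda(dy,d\omega)
\end{equation}
satisfies $C_\kappa(sv)=s^\kappa C_\kappa(v)$ for $s>0$. The function $\exp C_\kappa$ is the characteristic function of a $\kappa$-stable random vector $Z$, and the following limits hold in law.
\begin{itemize}
\item In case \emph{(I)}, $n^{-1/\kappa}S_n\to Z$.
\item In case \emph{(II)}, $\big(S_n-n\,\mm(n\log n)\big)/(n\log n)\to Z$.
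\item In case \emph{(III)}, $\mm=\lim_{t\to\infty}\mm(t)$ exists and $S_n/n\to\mm+Z$.
\end{itemize}
In cases \emph{(II)} and \emph{(III)}, $C_1$ is real, so that $Z$ has a symmetric multidimensional Cauchy law.

Let $A$ and $B$ be any fixed flats of dimensions $p$ and $d-p$. The same limits hold if $S_n$ is formed from the a.s.\ unique solution of \eqref{RDE} on $\{0,\dots,n\}$, $n\ge n_0$, which starts in $A$ and ends in $B$.

Moreover, $\Re C_\kappa(v)=0$ if and only if
\begin{equation}\label{cobound}
v=u-M^\top u\quad\text{a.s.\ for some deterministic }u\in\R^d .
\end{equation}
In particular, if $M$ itself has a density, then $\Re C_\kappa(v)<0$ for all $v\ne0$.
\end{theorem}

The exception \eqref{cobound} is unavoidable, also for contracting recursions. It gives $\skalar{v,R_{n-1}}=\skalar{u,R_{n-1}-R_n}+\skalar{u,Q_n}$, so that the heavy-tailed terms cancel in $\skalar{v,S_n}$.

The first two examples below show that all three cases occur. In both, the law of $|M_Ew|$ is the same for all $E$ and all unit vectors $w\perp E$. Hence $\rho_+(s)=\E|M_Ew|^s$, and similarly for $\rho_-$.

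\begin{example}
Let $M$ have independent $N(0,c^2)$ entries and let $Q\neq0$ be constant. If $\chi_j$ denotes the length of a standard Gaussian vector in $\R^j$, then $\beta_j=\log c+\E\log\chi_{d-j+1}$, see \cite{Newman}. Further,
$$\rho_+(s)=c^s\,\E\chi_q^s,\qquad\rho_-(s)=c^{-s}\,\E\chi_{q+1}^{-s},\qquad\rho_+(1)\rho_-(1)=1 .$$
So case (II) holds for $c=1/\E\chi_q$, with $\kappa_+=\kappa_-=1$. Case (I) holds for every other $c$ which satisfies (A4) with the same $p$.
\end{example}

\begin{example}
Let $d=2$, let $Q\ne0$ be constant, and let $M=c\,\tau M'\tau'$ with independent factors. Here $\tau,\tau'$ are uniform on $O(2)$, and $M'$ is uniform on a small ball around $m=\mathrm{diag}(2,1/2)$. If the unit vector $e$ spans $E$, then $|M_Ew|=|\det M|/|Me|$. From $\int|m^{\pm1}e|^{-2}de=1$ we get $\int|m^{\pm1}e|^{-1}de<1$. Thus $\rho_\pm(1)<1$, and case (III) holds, for all $c$ in an open interval around $1$.
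\end{example}

\begin{example}
Consider the scalar equation $x_n=A_{n,1}x_{n-1}+\dots+A_{n,d}x_{n-d}+1$. Let the i.i.d.\ vectors $A_n$ have a bounded density with compact support in $\{A_{n,d}\neq0\}$, bounded below near $(0,\dots,0,c)$ for some $c>0$. For the companion matrices, the rows of $\Pi_d$ are the vectors $A_j\Pi_{j-1}$, so (A1)--(A3) hold with $n_0=d$. Condition \eqref{cobound} reads $v_1+\dots+v_d=0$. Hence, under (A4), the limit law of $x_1+\dots+x_n$ is nondegenerate.
\end{example}

\section{Moment bounds and the stationary solution}\label{sect:construction}

We identify $g=(M,Q)$ with the matrix $\left(\begin{smallmatrix}M&Q\\0&1\end{smallmatrix}\right)$, so that $\norm g\ge1$. Let $\mu$ be its law, and put $K(g)=\norm g\norm{g^{-1}}$. For a subspace $E\subset\R^d$ let $\ell(g,E)$ be the norm of the induced map $\R^{d+1}/E\to\R^{d+1}/ME$. Then
$$\max\{1,\norm{M_E},\dist(Q,ME)\}\le\ell(g,E)\le\norm g,\qquad\ell(g'g,E)\le\ell(g',ME)\,\ell(g,E).$$
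Write $[x]=(1+|x|^2)^{1/2}$. If $U$ is a flat parallel to $E$, and $a,a'$ are the points of $U$ and $gU$ nearest to the origin, then $[a']\le\ell(g,E)[a]$.

The \emph{reversed recursion} is driven by the maps $g_{1-n}^{-1}$. Reversal exchanges past and future, $p$ and $q$, $E$ and $F$, and $\rho_+$ and $\rho_-$. It preserves (A3) and (A4), but not (A1). Put $s_\infty=\infty$ for the original recursion and $s_\infty=2$ for the reversed one. Except in Lemma \ref{lem:pv}, we use (A1) and (A2) only through the next lemma, so that our statements can be applied in both directions of time.

\begin{lemma}\label{lem:reg}
The following holds for the original and for the reversed recursion.
\begin{itemize}
\item[(a)] $\Pi_n$ has a density for $n\ge n_0$. For some $n_1\ge n_0$ and $c>0$, the density of $\Pi_{n_1}$ is bounded below on a neighborhood of $c\,SO(d)$.
\item[(b)] $\E K(g_1)^s<\infty$ for $0\le s<1$, and $\sup_{E\in\Gr_p}\E\,\ell(g_1,E)^s<\infty$ for $0\le s<s_\infty$.
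\item[(c)] For each $n\ge n_0$, uniformly in $E\in\Gr_p$ and in measurable $f\ge0$,
\begin{align*}
\E\big(K(g_{n,0})^sf(\Pi_nE)\big)&\le C_{n,s}\textstyle\int f&&(0\le s<1),\\
\E\big(\ell(g_{n,0},E)^sf(\Pi_nE)\big)&\le C_{n,s}\textstyle\int f&&(0\le s<s_\infty).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
By (A2), the law of some $\Pi_n$ dominates a continuous function which is positive on $cO$, where $O$ is an open neighborhood of the identity. Its $j$-th convolution power is positive on $c^jO^j$. Since $SO(d)$ is compact and connected, $O^j\supset SO(d)$ for all large $j$. This gives (a), which is invariant under inversion.

Since $L\ge1+\norm{\Pi_{n_0}}$, (A1) implies for all $r,r'$ that
\begin{equation}\label{domination}
\E(L^r;\,\Pi_{n_0}\in dm)\le C(1+\norm m)^{-r'}dm .
\end{equation}
The measure on the right is invariant under left and right multiplication by $O(d)$. For $g=g_{n_0,0}$ and $m=\Pi_{n_0}$ we have
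$$\norm g\le L,\qquad\norm{g^{-1}}\le2L(1+\norm{m^{-1}}),\qquad\ell(g^{-1},F)\le2L(1+\norm{(m^{-1})_F}).$$
Let $F=\spn(e_{p+1},\dots,e_d)$ and $j\le p$. Then $1/|(m^{-1})_Fe_j|$ is the distance from the $j$-th row of $m$ to the span of the other rows among the first $p$. This span has codimension at least $2$. So, for large $r'$, the function $\norm{(m^{-1})_F}^s$ is integrable against \eqref{domination} if $s<2$, and by invariance the integral does not depend on $F$. The same argument with all $d$ rows shows that $\norm{m^{-1}}^s$ is integrable if $s<1$.

Both weights are unchanged under $m\mapsto m\tau$, $\tau\in O(d)$, which rotates $m^{-1}F$. The weight $\norm{m^{-1}}$ is also unchanged under $m\mapsto\tau m$, which rotates $mE$. This proves (c) for $n=n_0$ in both directions. Part (b) follows from the same bounds, since $g_{n_0}^{-1}=g_{n_0-1,0}\,g_{n_0,0}^{-1}$ and $\norm{g_{n_0-1,0}}\le L$. For (c) with $n>n_0$, condition on the first $n-n_0$ maps and use (b).
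\end{proof}

For $E\in\Gr_p$ put
$$\Delta(m,E)=\norm{(m|_E)^{-1}},\qquad Y(m,E)=\norm{m_E}\,\Delta(m,E).$$
The quantities $\norm{m_E}$, $\Delta$ and $Y$ are submultiplicative in the same sense as $\ell$, and are at most $K(g)$ if $m$ is the linear part of $g$. In particular, the limits $\rho_\pm(s)$ exist and are finite. They are log-convex by H\"older's inequality.

\begin{lemma}\label{lem:moments}
Formula \eqref{rho:sigma} holds, and $0<\kappa_\pm<\infty$. There is $s_0\in(\kappa/2,\kappa)$ such that
\begin{equation}\label{decay}
\sup_{E\in\Gr_p}\E\Big(\norm{(\Pi_n)_E}^{s_0}+\Delta(\Pi_n,E)^{s_0}+Y(\Pi_n,E)^{s_0}\Big)\le Ce^{-cn}.
\end{equation}
\end{lemma}

The Cauchy--Schwarz inequality would control $Y$ only below the exponent $\kappa/2$. That one can go beyond it will be essential in Proposition \ref{prop:joint}.

\begin{proof}
Let $F_m$ be spanned by the last $q$ right singular vectors of $m$. Then
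\begin{equation}\label{svd}
\sigma_{p+1}(m)\le\norm{m_E}\le\sigma_{p+1}(m)N(E,F_m),\qquad\Delta(m,E)\le N(E,F_m)/\sigma_p(m).
\end{equation}
The first inequality holds because $m_E$, extended by zero on $E$, differs from $m$ by a map of rank $p$. For the second, replace $w\in E^\perp$ by its projection to $F_m$ along $E$. For the third, use $|me|\ge\sigma_p(m)\dist(e,F_m)$.

Apply \eqref{svd} to the last $n$ factors of $\Pi_{n+n_0}$, and Lemma \ref{lem:reg}(c) to the first $n_0$. By \eqref{Ntail} we get, for $0\le s<1$ and uniformly in $E$,
\begin{gather}
\E\norm{(\Pi_{n+n_0})_E}^s\le C\,\E\,\sigma_{p+1}(\Pi_n)^s,\qquad\E\,\Delta(\Pi_{n+n_0},E)^s\le C\,\E\,\sigma_p(\Pi_n)^{-s},\label{smooth1}\\
\E\,Y(\Pi_{n+n_0},E)^{s/2}\le C\,\E\big(\sigma_{p+1}(\Pi_n)/\sigma_p(\Pi_n)\big)^{s/2}.\label{smooth2}
\end{gather}
Together with \eqref{svd} and reversal, this proves \eqref{rho:sigma}.

In the same way, $\sup_E\E\log\norm{(\Pi_{n+n_0})_E}\le C+\E\log\sigma_{p+1}(\Pi_n)$, which is negative for a large fixed $n$. The logarithm on the left is bounded in modulus by $\log K(g_{n+n_0,0})$, which has an exponential moment. Taylor expansion gives $\sup_E\E\norm{(\Pi_{n+n_0})_E}^s<1$ for small $s>0$. Hence $\kappa_+>0$, and likewise $\kappa_->0$.

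By definition $\kappa_-\le2$. If the first right singular vector of $m$ has a projection to $E$ of length at most $\sigma_d/(2\sigma_1)$, then the first left singular vector has a projection to $mE$ of length at most $1/2$, and so $\norm{m_E}\ge\sigma_1/2$. The set of such $E$ has measure at least $c(\sigma_d/\sigma_1)^p$. Jensen's inequality yields $\log\rho_+(s)\ge s\beta_1-p(\beta_1-\beta_d)$, so $\kappa_+<\infty$.

By \eqref{smooth1}, the first two terms of \eqref{decay} decay exponentially for each exponent in $(0,\kappa)$. For the third, let $\phi(u)=\limsup_nn^{-1}\log\sup_E\E\,Y(\Pi_n,E)^u$. This function is convex, and it is bounded above on $[0,3/4]$ by Lemma \ref{lem:reg}(b). The ratio in \eqref{smooth2} is at most $1$, and its moment of order $\kappa/4$ decays exponentially by Cauchy--Schwarz. Hence $\phi\le-c$ on $[\kappa/4,1/2)$, with a single $c>0$. If $\kappa<1$, take $s_0\in(\kappa/2,\min\{\kappa,1/2\})$. If $\kappa=1$, convexity shows that $\phi(s_0)<0$ for $s_0$ slightly larger than $1/2$.
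\end{proof}

Let $Q_j^\perp$ be the component of $Q_j$ orthogonal to $E_j$, so that $|Q_j^\perp|\le\ell(g_j,E_{j-1})$. Define
\begin{equation}\label{series}
a_n=\sum_{j\le n}(\Pi_{n,j})_{E_j}Q_j^\perp\in E_n^\perp,\qquad U_n=a_n+E_n .
\end{equation}
Since $\Pi_{n,j}$ is independent of $(E_j,Q_j)$, the series converges a.s., and $\E[a_0]^s<\infty$ for $s<\kappa_+$. We have $a_n=(M_n)_{E_{n-1}}a_{n-1}+Q_n^\perp$, that is, $U_n=g_nU_{n-1}$. By Lemma \ref{lem:reg}, for $f\ge0$ and $0\le s<\kappa_+$,
\begin{equation}\label{density}
\E f(E_0)\ge c\textstyle\int f,\qquad\E\big([a_0]^sf(E_0)\big)\le C\int f .
\end{equation}
Reversal gives flats $V_n=b_n+F_n$ with $b_n\perp F_n$. They depend only on $(g_k)_{k>n}$ and satisfy $V_n=g_nV_{n-1}$. Let $P_n$ be the projection onto $F_n$ along $E_n$, and $N_n=N(E_n,F_n)$. The intersection point of $U_n$ and $V_n$ is
\begin{equation}\label{Rformula}
R_n=P_na_n+(I-P_n)b_n,\qquad\text{so that}\quad|R_n|\le N_n(|a_n|+|b_n|).
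\end{equation}
It is a stationary solution of \eqref{RDE}. No other solution is bounded in probability, because a nonzero solution of the homogeneous equation tends to infinity as $n\to\infty$ or as $n\to-\infty$.

\section{The tail of the unstable flat}\label{sect:flat}

Let $\F$ be the manifold of pairs $(E,w)$ with $E\in\Gr_p$, $w\perp E$ and $|w|=1$. The group $SO(d)$ acts transitively on $\F$. The next lemma is the only place where (A3) is used.

\begin{lemma}\label{lem:atoms}
For a.e.\ $(E,\eta)\in\F$, the conditional law of $\skalar{\eta,a_0}$ given $E_0=E$ has no atoms.
\end{lemma}

\begin{proof}
We adapt the classical argument with maximal atoms. Consider the flags $\zeta=(E,H)$, where $H$ is a hyperplane containing $E$. Let $\alpha_\zeta$ be the conditional law of $U_0+H\in\R^d/H$ given $E_0=E$. Let $\varphi$ be the density of $E_0$; by \eqref{density} it is bounded above and below. The conditional law of $g_0$ given $E_0=E$ is
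$$\mathcal K(E,dg)=\frac{\varphi(m^{-1}E)}{\varphi(E)}\,\mathrm{Jac}(m^{-1},E)\,\mu(dg),$$
where $m$ is the linear part of $g$. It is equivalent to $\mu$. From $U_0=g_0U_{-1}$ we get
\begin{equation}\label{harmonic}
\alpha_\zeta=\int g_*\alpha_{m^{-1}\zeta}\,\mathcal K(E,dg)\qquad\text{for a.e.\ }\zeta .
\end{equation}

A bounded function with $u(\zeta)\le\int u(m^{-1}\zeta)\mathcal K(E,dg)$ a.e.\ is a.e.\ constant. Indeed, let $u^*$ be its essential supremum. Iterating $n_1$ times and using Lemma \ref{lem:reg}(a) gives $u^*-u(\zeta)\ge c\int(u^*-u)$ a.e., so the integral vanishes.

By \eqref{harmonic}, this applies to the largest mass of an atom of $\alpha_\zeta$. Suppose that its constant value is positive, and let $\mathcal A(\zeta)$ be the finite set of atoms with this mass. Then \eqref{harmonic} forces $g^{-1}\mathcal A(\zeta)\subset\mathcal A(m^{-1}\zeta)$ for a.e.\ $(g,\zeta)$. By the previous paragraph the cardinality of $\mathcal A$ is constant, so these inclusions are equalities. Let $h(\zeta)\in\R^d/H$ be the barycenter of $\mathcal A(\zeta)$. The Borel group
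$$\mathcal G=\{g:\ h(m\zeta)=g\,h(\zeta)\text{ for a.e.\ }\zeta\}$$
then has full $\mu$-measure.

A nonzero translation moves almost every hyperplane, so it is not in $\mathcal G$. Thus elements of $\mathcal G$ are determined by their linear parts. These form a group containing a set of positive Haar measure, since $\Pi_{n_0}$ has a density. By the theorem of Steinhaus this group is open, and so it contains $2I$. The corresponding element is central in $\mathcal G$. Its unique fixed point is therefore fixed by all of $\mathcal G$, which contradicts (A3).
\end{proof}

We now prove Kesten's theorem on the affine Grassmannian. The proof is a Mellin transform version of Goldie's implicit renewal method \cite{Goldie}; for the use of Landau's theorem compare \cite{BDGHU}.

\begin{proposition}\label{prop:U}
Suppose that $\kappa_+<s_\infty$, which is automatic for the original recursion. There is a finite measure $\pi$ on $\F$, bounded below by a positive multiple of the uniform distribution and equivalent to it, such that for continuous $f$
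$$\lim_{t\to\infty}t^{\kappa_+}\,\E\big(f(E_0,a_0/|a_0|);\ |a_0|>t\big)=\pi(f).$$
In particular $\Prob(\dist(0,U_0)>t)\sim\pi(\F)\,t^{-\kappa_+}$.
\end{proposition}

\begin{proof}
Write $\alpha=\kappa_+$. For $\xi=(E,w)\in\F$ put $|m\xi|=|m_Ew|$ and $m\cdot\xi=(mE,m_Ew/|m_Ew|)$. Consider the operators
$$T_sf(\xi)=\E\big(|M\xi|^sf(M\cdot\xi)\big).$$

\emph{Step 1: compactness.} In Pl\"ucker coordinates one sees that $\xi\mapsto m\cdot\xi$ and $\xi\mapsto\log|m\xi|$ have Lipschitz constants at most $CK(m)^D$, where $K(m)=\norm m\norm{m^{-1}}$ and $D=D(d)$. Fix $s_1\in(\alpha,s_\infty)$, and let $\mathcal H$ be the space of $\gamma$-H\"older functions on $\F$. For $0\le\Re s\le s_1$ and a signed measure $\nu$, the operator $f\mapsto\int|m\xi|^sf(m\cdot\xi)\,\nu(dm)$ then has norm on $\mathcal H$ at most
\begin{equation}\label{opnorm}
C(1+|s|)\sup_\xi\int(1+|m\xi|)^{s_1}K(m)^{D\gamma}\,|\nu|(dm).
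\end{equation}
Take $0<\gamma<\min\{1,\alpha\}$ small. By Lemma \ref{lem:reg}(b) and H\"older's inequality, the integrand is then bounded in $L^{1+\epsilon}(\nu)$, uniformly in $\xi$, if $\nu$ is the law of $M$ or of $\Pi_{n_0}$. So $T_s$ is a holomorphic family of operators on $\mathcal H$ for $0<\Re s<s_1$.

By truncation and mollification, the density of $\Pi_{n_0}$ can be approximated in the sense of \eqref{opnorm} by functions $\phi\in\mathcal C_c^\infty(GL(d,\R))$. At $\xi=\tau\cdot\xi_0$, $\tau\in SO(d)$, the operator given by $\phi$ takes the value $\int|m\xi_0|^sf(m\cdot\xi_0)\phi(m\tau^{-1})\,dm$. It therefore maps $\mathcal H$ boundedly into $\mathcal C^1(\F)$. Hence $T_s^{n_0}$ is compact.

\emph{Step 2: the spectrum.} For real $s$ and $f\ge0$, Lemma \ref{lem:reg}(a) gives $T_s^{n_1}f\ge c\int f$. By the Krein--Rutman theorem, $T_s$ has a simple dominant eigenvalue with a strictly positive eigenfunction. This eigenvalue is $\rho_+(s)$, and
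\begin{equation}\label{twosided}
c\,\rho_+(s)^n\le\E|\Pi_n\xi|^s\le C\rho_+(s)^n\qquad\text{for all }n,\xi .
\end{equation}
By perturbation theory $\rho_+$ is analytic. We have $\rho_+(\alpha)=1$, and $\rho_+'(\alpha)>0$ by convexity. Let $r$ and $\pi_0$ be the eigenfunction and eigenmeasure of $T_\alpha$, with $\pi_0(r)=1$. From $\pi_0=\pi_0T_\alpha^{n_1}$ we see that $\pi_0$ has a density which is bounded below.

Suppose that $T_{\alpha+ix}f=f\ne0$ with $x$ real. Then $|f|\le T_\alpha|f|$, and integration against $\pi_0$ gives equality, so $|f|>0$. Equality in the triangle inequality shows that $u=f/|f|$ satisfies $|m\xi|^{ix}u(m\cdot\xi)=u(\xi)$ for all $m$ in the support of $\Pi_{n_1}$. This support contains an interval of scalar matrices, so $x=0$. By the Fredholm alternative, $(I-T_s)^{-1}$ is holomorphic for $0<\Re s<\alpha$ and near the line $\Re s=\alpha$, except at $s=\alpha$. There
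$$(I-T_s)^{-1}f=\frac{\pi_0(f)\,r}{\rho_+'(\alpha)(\alpha-s)}+\text{holomorphic}.$$

\emph{Step 3: the Mellin transform.} For $f\in\mathcal H$ put $f_s(E,a)=|a|^sf(E,a/|a|)$, with $f_s(E,0)=0$. Let $\mathcal M_s(f)=\E f_s(E_0,a_0)$ for $0<\Re s<\alpha$. With $a'=(M_1)_{E_0}a_0$,
$$\mathcal M_s(f-T_sf)=\E\big(f_s(E_1,a_1)-f_s(E_1,a')\big)=:\mathcal E_s(f).$$
Let $x=\Re s>\gamma$. Distinguishing whether or not $|a_1-a'|\ge|a'|/2$, we bound the integrand by
$$C_s\norm f_{\mathcal H}\big(|a_1-a'|^x+|a'|^{x-\gamma}|a_1-a'|^\gamma\big)\le2C_s\norm f_{\mathcal H}\,\ell(g_1,E_0)^x[a_0]^{x-\gamma}.$$
So $\mathcal E_s$ is a holomorphic family of functionals for $\gamma<\Re s<\min\{s_1,\alpha+\gamma\}$. Since $\mathcal M_s(f)=\mathcal E_s((I-T_s)^{-1}f)$, Proposition \ref{prop:Tauber} gives the asserted limit with
$$\pi=\frac{\mathcal E_\alpha(r)}{\alpha\rho_+'(\alpha)}\,\pi_0 ,$$
first for $0\le f\in\mathcal H$, and then for all continuous $f$.

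\emph{Step 4: positivity.} Suppose that $\mathcal E_\alpha(r)=0$. By Proposition \ref{prop:Tauber}, $\E|a_0|^s<\infty$ for some $s\in(\alpha,s_1)$. Let $a_0'$ be a conditionally independent copy of $a_0$ given $E_0$, independent of the future. By Lemma \ref{lem:atoms}, $a_0'\ne a_0$ a.s. The points of $g_{n,0}(a_0+E_0)$ and $g_{n,0}(a_0'+E_0)$ nearest to the origin are both distributed as $a_0$. So their difference $(\Pi_n)_{E_0}(a_0-a_0')$ has a bounded $s$-th moment. This contradicts \eqref{twosided}, because $\rho_+(s)>1$.
\end{proof}

We say that measures converge \emph{away from $a=0$} if the integrals of all bounded continuous functions vanishing for small $|a|$ converge.

\begin{lemma}\label{lem:marked}
Suppose that $\kappa_+<s_\infty$. For $t>0$ and $f\ge0$,
\begin{equation}\label{weakdensity}
\E\big(f(E_0);\,[a_0]>t\big)\le Ct^{-\kappa_+}\textstyle\int f .
\end{equation}
The measures $t^{\kappa_+}\Prob((E_0,a_0/t,\omega^-)\in\cdot)$ converge away from $a=0$ to a measure $dE\,\lambda_E(da,d\omega^-)$, which is homogeneous in $a$. Here $\lambda_E\neq0$ for a.e.\ $E$.
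\end{lemma}

\begin{proof}
Fix $s\in(\kappa_+,s_\infty)$ and $n\ge n_0$, and write $\ell=\ell(g_{0,-n},E_{-n})$. Then
$$\1\{[a_0]>t\}\le\ell^s\min\{1,[a_{-n}]/t\}^s .$$
Now Lemma \ref{lem:reg}(c) and Proposition \ref{prop:U} give \eqref{weakdensity}. They also give
$$\limsup_{t\to\infty}t^{\kappa_+}\Prob(|a_0|>\epsilon t,\ |a_{-n}|\le\delta t)\le C_{n,\epsilon}\,\delta^{s-\kappa_+}.$$
The maps $g_{1-n},\dots,g_0$ are independent of $(E_{-n},a_{-n})$. Moreover $E_0=\Pi_{0,-n}E_{-n}$ and $|a_0-(\Pi_{0,-n})_{E_{-n}}a_{-n}|\le\norm{g_{0,-n}}$. Apply Proposition \ref{prop:U} and the continuous mapping theorem on $\{|a_{-n}|>\delta t\}$, and let $\delta\to0$. This proves the convergence with $\omega^-$ replaced by $(g_{1-n},\dots,g_0)$, which suffices in a countable product of Polish spaces. On $\{|a|>1\}$ the limit has marginal $\pi$ in $(E,a/|a|)$, so it disintegrates as stated.
\end{proof}

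\section{On the tail measure}\label{sect:tail}

We decompose $\Prob$ according to the principal angles between $E_0$ and $F_0$. Let $l=\min\{p,q\}$, and let $J(\theta)$ be the density from Proposition \ref{prop:James} for the dimensions $p,q,d$. Since $p+q=d$, it does not vanish identically at $\theta_1=0$. Write $\theta=(\theta_1,\theta')$. If $l=1$, integration over $\theta'$ is void, and we set $\theta_2=\pi/2$.

Fix an orthonormal basis $e_1,\dots,e_p,f_1,\dots,f_q$, and put
$$F^*=\spn(f_1,\dots,f_q),\qquad E^\theta=\spn\big(f_i\cos\theta_i+e_i\sin\theta_i\ (i\le l),\ e_i\ (i>l)\big).$$
Under $J(\theta)\,d\theta\,d\tau$, $\tau\in O(d)$, the pair $(\tau E^\theta,\tau F^*)$ is uniform on $\Gr_p\times\Gr_q$.

Disintegrate the laws of $\omega^-$ and $\omega^+$ as $\int\nu_E^-\,dE$ and $\int\nu_F^+\,dF$, where $\nu_E^-$ is carried by $\{E_0=E\}$ and $\nu_F^+$ by $\{F_0=F\}$. By \eqref{density}, their masses are bounded above and below. For every $\theta$, including those with $\theta_1=0$, define the finite measure
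$$\Prob_\theta=d\tau\ \nu^-_{\tau E^\theta}(d\omega^-)\ \nu^+_{\tau F^*}(d\omega^+).$$
Its marginals in $\omega^-$ and in $\omega^+$ are at most $C\,\Prob$. We identify $\Prob$ with $\int\Prob_\theta J(\theta)\,d\theta$. The projection onto $F^*$ along $E^\theta$ maps $e_i$ to $-f_i\cot\theta_i$ for $i\le l$, and the other $e_i$ to $0$. So, with $z=\tau f_1$ and $\eta=\tau e_1$, formula \eqref{Rformula} becomes
\begin{equation}\label{pole}
R_0=\frac{\skalar{\eta,b_0-a_0}}{\theta_1}\,z+R',\qquad|R'|\le C\,\frac{|a_0|+|b_0|}{\theta_2}.
\end{equation}

In cases (I) and (II) put
$$\Gamma_\theta^+=d\tau\ \lambda_{\tau E^\theta}(da,d\omega^-)\ \delta_0(db)\ \nu^+_{\tau F^*}(d\omega^+)$$
if $\kappa_+=\kappa$, and $\Gamma_\theta^+=0$ otherwise. Define $\Gamma_\theta^-$ in the same way, with the roles of past and future exchanged, and let $\Gamma_\theta=\Gamma_\theta^++\Gamma_\theta^-$.

\begin{lemma}\label{lem:fibre}
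Let $\theta\to\theta^0$ and $h\to\infty$.
\begin{itemize}
\item[(a)] $\Prob_\theta((\tau,a_0,b_0,\omega)\in\cdot)$ converges weakly to $\Prob_{\theta^0}((\tau,a_0,b_0,\omega)\in\cdot)$.
\item[(b)] In cases \emph{(I)} and \emph{(II)}, $h^\kappa\Prob_\theta((\tau,a_0/h,b_0/h,\omega)\in\cdot)$ converges to $\Gamma_{\theta^0}$ away from $(a,b)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (b). A test function is the sum of one vanishing for small $|a|$ and one vanishing for small $|b|$. By symmetry we consider the first kind. If $\kappa_+>\kappa$, its integral tends to $0$. If $\kappa_+=\kappa$, we show that $h^\kappa\Prob_\theta((\tau,a_0/h,b_0,\omega)\in\cdot)$ converges away from $a=0$; division of $b_0$ by $h$ then gives the claim.

These measures are tight on $\{|a|\geq\epsilon\}$, since their marginals are. So it suffices to test them against products $\phi(\tau)A(a,\omega^-)B(b,\omega^+)$ of bounded continuous functions, with $A=0$ for small $|a|$. The integral of such a product is $\int A_h(\tau E^\theta)\Psi(\tau)\,d\tau$, where
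$$A_h(E)=h^\kappa\!\int A(a_0/h,\omega^-)\,d\nu_E^-,\qquad\Psi(\tau)=\phi(\tau)\int B(b_0,\omega^+)\,d\nu^+_{\tau F^*}.$$
By Lemma \ref{lem:marked}, the $A_h$ are uniformly bounded and converge weak$^*$ in $L^\infty(\Gr_p)$ to $E\mapsto\lambda_E(A)$. Write $E^\theta=\tau_\theta E^{\theta^0}$ with rotations $\tau_\theta\to I$. The integral equals $\int A_h(\tau E^{\theta^0})\Psi(\tau\tau_\theta^{-1})\,d\tau$. Since translation is continuous in $L^1(O(d))$, it converges to $\int\lambda_{\tau E^{\theta^0}}(A)\Psi(\tau)\,d\tau$, as required.

For (a), use the fixed function $\int A(a_0,\omega^-)\,d\nu_E^-$ in place of $A_h$.
\end{proof}

Define $\Lambda$ as the measure induced on $(y,\omega)\in\R^d_*\times\Omega$ by
\begin{align*}
\text{(I)}\quad&\textstyle\int\Gamma_\theta\,J(\theta)\,d\theta,&&y=Pa+(I-P)b;\\
\text{(II)}\quad&\textstyle\int\Gamma_{(0,\theta')}\,J(0,\theta')\,d\theta',&&y=\skalar{\eta,b-a}\,z;\\
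\text{(III)}\quad&\textstyle\1_{\{u>0\}}du\int\Prob_{(0,\theta')}\,J(0,\theta')\,d\theta',&&y=\skalar{\eta,b_0-a_0}\,z/u .
\end{align*}
Here $P$ is the projection onto $\tau F^*$ along $\tau E^\theta$. In cases (I) and (II), let $\Lambda^+$ be the part of $\Lambda$ which comes from $\Gamma^+$. In case (III) let $\Lambda^+=\Lambda$. The next lemma says that, up to equivalence, past and future are independent under $\Lambda^+$ given $y$.

\begin{lemma}\label{lem:product}
Suppose that $\kappa_+=\kappa$ or that case \emph{(III)} holds. Then $\Lambda^+$ is equivalent to a measure $dy\,\varpi_y^-(d\omega^-)\,\varpi_y^+(d\omega^+)$. Here $\varpi^-$ is a probability kernel, and $\varpi_y^+$ is the uniform average of $\nu_F^+$ over $\{F\in\Gr_q:y\in F\}$.
\end{lemma}

\begin{proof}
In case (I), $\Lambda^+$ is induced by $dE\,\lambda_E(da,d\omega^-)\,dF\,\nu_F^+(d\omega^+)$, and $y$ is the point $(a+E)\cap F$. Fix $(E,a,\omega^-)$, and write $F$ as the graph of a linear map $X:E^\perp\to E$. Then $dF$ is equivalent to $dX$, and $y=a+Xa$. So, up to equivalence, $y$ has Lebesgue measure on $a+E$, and given $y$ the space $F$ is uniform among those containing $y$. By Proposition \ref{prop:U} and homogeneity, $(E,a/|a|,|a|)$ has the Lebesgue measure class on $\F\times(0,\infty)$. Hence $y$ has the Lebesgue measure class on $\R^d$, and the claim follows.

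In cases (II) and (III) we have $\theta_1=0$. Then $E=\tau E^\theta$ and $F=\tau F^*$ meet in $\R z$, and $\eta$ is orthogonal to $E+F$. The vector $z$ is uniform. Apply Proposition \ref{prop:James} in $z^\perp$ with dimensions $p-1$ and $q-1$. Since $J(0,\theta')>0$ a.e., it shows that given $z$, up to equivalence, $E$ and $F$ are independent and uniform among the subspaces containing $z$. The sign of $\eta$ is uniform given $(z,E,F)$.

It remains to see that, given $(z,E,F,\omega)$, the vector $y$ has the Lebesgue measure class on $\R z$. Note that $(E,\eta)$ is uniform on $\F$. In case (III), Lemma \ref{lem:atoms} and Fubini's theorem give $\skalar{\eta,b_0-a_0}\ne0$ a.e., and we integrate over $u$. In case (II) we have $b=0$. Given $(E,a,\omega^-)$, the law of $\eta$ is equivalent to the uniform law on the unit sphere of $E^\perp$, so $\skalar{\eta,a}\ne0$ a.e. Now we integrate over $|a|$, which by homogeneity splits off as a factor with measure $r^{-2}dr$.
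\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $\Phi$ vanish for $|y|\le\epsilon$. We write $\Prob_\theta(\cdot)$ also for integrals. By \eqref{Rformula},
\begin{equation}\label{dominate}
|\Prob_\theta\Phi(R_0/t,\omega)|\le C\,\Prob_\theta(|a_0|+|b_0|>c\,t\theta_1)\le C\min\{1,(t\theta_1)^{-s}\},
\end{equation}
where $s=\kappa$ in cases (I) and (II), and $1<s<\min\kappa_\pm$ in case (III).

In case (I), $t^\kappa\Prob_\theta\Phi(R_0/t,\omega)$ converges for each $\theta$ with $\theta_1>0$, by Lemma \ref{lem:fibre}(b). It is bounded by the integrable function $C\theta_1^{-\kappa}$, and \eqref{tail} follows.

In case (II) put $h=t\theta_1$, so that
$$t\,\E\Phi(R_0/t,\omega)=\int\Big\{h\,\Prob_\theta\Phi(\theta_1R_0/h,\omega)\Big\}J(\theta)\,\frac{d\theta_1}{\theta_1}\,d\theta' .$$
The term in braces is bounded by $C\min\{1,h\}$, so the range $\theta_1\notin(1/t,1)$ contributes $O(1)$. In the remaining range substitute $\theta_1=t^{-x}$, $0<x<1$, which produces the factor $\log t$. For fixed $x$ we have $\theta_1\to0$ and $h\to\infty$. If $\theta_2>0$, then by \eqref{pole} and Lemma \ref{lem:fibre}(b) the braces converge to $\Gamma_{(0,\theta')}\Phi(\skalar{\eta,b-a}z,\omega)$. Bounded convergence gives \eqref{tail}.

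In case (III) substitute $\theta_1=u/t$:
$$t\,\E\Phi(R_0/t,\omega)=\iint\Prob_{(u/t,\theta')}\Phi(\theta_1R_0/u,\omega)\,J(u/t,\theta')\,du\,d\theta' .$$
Now \eqref{tail} follows from \eqref{pole}, Lemma \ref{lem:fibre}(a) and the bound \eqref{dominate}.

By Lemma \ref{lem:product} and its reversed version, the projection of $\Lambda$ is equivalent to Lebesgue measure. Finally, if $\theta_1=0$, the reflection $e_1\mapsto-e_1$ preserves $E^\theta$ and $F^*$. Multiplying $\tau$ by it on the right preserves $\Prob_\theta$, $\Gamma_\theta$ and $z$, and changes the sign of $\eta$. This proves the symmetry.
\end{proof}

Since $G$ is regularly varying, dilating a set by $s$ in the variable $y$ multiplies its $\Lambda$-measure by $s^{-\kappa}$. Moreover, $\Lambda$ is invariant under the bijection
$$\mathcal S(y,\omega)=\big(M_1y,\,(g_{n+1})_{n\in\Z}\big).$$
This follows from stationarity and $R_1/t=M_1R_0/t+Q_1/t$, by applying \eqref{tail} to functions which vanish unless $g_0$ lies in a compact set.

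\begin{lemma}\label{lem:pv}
In case \emph{(III)}, $\mm(t)$ converges as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $\Psi_t(x)=x/(1+|x/t|^2)$ and $X=\skalar{\eta,b_0-a_0}z$. The maps $\Psi_t$ are uniformly Lipschitz and converge to the identity, and $R'$ in \eqref{pole} is integrable. So it suffices to prove that $\E\Psi_t(X/\theta_1)$ converges. We have
$$\E\Big(\Psi_t\Big(\frac X{\theta_1}\Big)-\1_{\{\theta_1>1/t\}}\frac X{\theta_1}\Big)=\iint\Prob_{(u/t,\theta')}\Big(\Psi_1\Big(\frac Xu\Big)-\1_{\{u>1\}}\frac Xu\Big)J(u/t,\theta')\,du\,d\theta' .$$
For $1<s<\min\kappa_\pm$ we have $\sup_\theta\Prob_\theta|X|^s<\infty$. Hence the integrand is at most $C\min\{1,u^{-s}\}$, and the integral converges by Lemma \ref{lem:fibre}(a). It is therefore enough to show that $|\Prob_\theta X|\le C\theta_1^\gamma$ for some $\gamma>0$.

Let $\varphi(E)=\nu_E^-(1)$, $\bar a(E)=\nu_E^-(a_0)$, $\psi(F)=\nu_F^+(1)$ and $\bar b(F)=\nu_F^+(b_0)$. These functions are bounded by \eqref{density}, and
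$$\Prob_\theta X=\int\big\langle\eta,\ \varphi(\tau E^\theta)\,\bar b(\tau F^*)-\psi(\tau F^*)\,\bar a(\tau E^\theta)\big\rangle\,z\,d\tau .$$
This vanishes at $\theta_1=0$, by the reflection used above. The quantity $\int|f(\tau E^\theta)-f(\tau E^{(0,\theta')})|\,d\tau$ is at most $2\norm f_{L^1}$ and at most $C\theta_1\norm f_{W^{1,1}}$. So we only need that $\varphi$ and $\bar a$ belong to the real interpolation space $\mathcal B=(L^1,W^{1,1})_{\gamma,\infty}$.

Let $m$ act on densities by push-forward, $m_*\varphi(mE)=\varphi(E)/\mathrm{Jac}(m,E)$, and on sections of the bundle with fibres $E^\perp$ by $m_*\bar a(mE)=m_E\bar a(E)/\mathrm{Jac}(m,E)$. These actions have norm at most $1+\norm m$ on $L^1$, and at most $C(1+\norm m)K(m)^D$ on $W^{1,1}$ for some $D=D(d)$. On $\mathcal B$ the norm is thus at most $C(1+\norm m)K(m)^{D\gamma}$. For $m=\Pi=\Pi_{n_0}$ and small $\gamma$, this bound is integrable, even after multiplication by $L$. By stationarity,
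$$\varphi=\E\,\Pi_*\varphi,\qquad\bar a=\E\,\Pi_*\bar a+\E\big(x^\perp\,\Pi_*\varphi\big),$$
where $x^\perp(E)$ is the component of $g_{n_0,0}(0)$ orthogonal to $E$.

Approximate the density of $\Pi$ by a smooth compactly supported function. As in Step 1 of Proposition \ref{prop:U}, this gives $\E\,\Pi_*=\mathcal L_1+\mathcal L_2$, where $\mathcal L_1$ maps $L^1$ to $W^{1,1}$, and $\mathcal L_2$ has norm at most $1/2$ on both $L^1$ and $\mathcal B$. Then $\varphi=(I-\mathcal L_2)^{-1}\mathcal L_1\varphi\in\mathcal B$. Consequently $\E(x^\perp\Pi_*\varphi)\in\mathcal B$, and the same argument gives $\bar a\in\mathcal B$.
\end{proof}

\section{Convergence to stable laws}\label{sect:stable}

The proofs in \cite{DMMZ,GGL} perturb the transition operator of a contracting Markov chain, and no such operator is available here. Instead we show that large values of $R_n$ come in short clusters, and approximate by independent blocks.

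For $n\ge0$ define
\begin{align*}
D_n^-&=\Delta(\Pi_{0,-n},E_{-n}),&Z_n^-&=|g_{0,-n}^{-1}a_0|,&H_n^-&=D_n^-[a_0],\\
D_n^+&=\norm{\Pi_n|_{F_0}},&Z_n^+&=|g_{n,0}b_0|,&H_n^+&=D_n^+[b_0].
\end{align*}
The first line depends only on $\omega^-$, the second only on $\omega^+$, and reversal exchanges them. Since $R_0-a_0$ and $R_0-b_0$ are the orthogonal projections of $R_0$ to $E_0$ and $F_0$,
\begin{equation}\label{propagate}
|R_{\pm n}|\le Z_n^\pm+D_n^\pm|R_0| .
\end{equation}

\begin{lemma}\label{lem:HZ}
With $s_0$ from Lemma \ref{lem:moments}, $\E(H_n^\pm)^{s_0}\le Ce^{-cn}$ and $\E(Z_n^\pm)^{s_0}\le C$.
\end{lemma}

\begin{proof}
By \eqref{series}, $H_n^-\le D_n^-+\sum_{j\ge0}D_n^-\norm{(\Pi_{0,-j})_{E_{-j}}}\,|Q_{-j}|$. The $j$-th summand is at most
\begin{align*}
&Y(\Pi_{0,-j},E_{-j})\,K(g_{-j})\,\Delta(\Pi_{-j-1,-n},E_{-n})&&\text{if }j<n,\\
&Y(\Pi_{0,-n},E_{-n})\,\norm{(\Pi_{-n,-j})_{E_{-j}}}\,K(g_{-j})&&\text{if }j\ge n .
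\end{align*}
By successive conditioning and \eqref{decay}, its $s_0$-th moment is at most $Ce^{-c\max\{j,n\}}$. Since $s_0<1$, summation gives the first bound. Next,
$$g_{0,-n}^{-1}a_0=a_{-n}+\sum_{j=0}^{n-1}\Pi_{-j-1,-n}^{-1}\big(g_{-j}^{-1}a_{-j}-a_{-j-1}\big).$$
The vector in parentheses lies in $E_{-j-1}$ and has length at most $|g_{-j}^{-1}a_{-j}|\le K(g_{-j})[a_{-j-1}]$. So the $j$-th term is bounded by $K(g_{-j})$ times an independent copy of $H^-_{n-j-1}$. This gives the second bound.
\end{proof}

\begin{proposition}\label{prop:joint}
For $t\ge2$ and $k\ge1$,
$$\Prob(|R_0|>t,\ |R_k|>t)\le C\big(e^{-ck}+kt^{-c}\big)G(t).$$
\end{proposition}

\begin{proof}
We may assume that $t$ is large and, by Theorem \ref{thm:tail}, that $k\ge n_0$. Let $s=\kappa_+$ if $\kappa_+\le1$, and $1<s<\kappa_+$ otherwise. Decompose dyadically in $N_0$, and use \eqref{Ntail} together with \eqref{weakdensity} or \eqref{density}. This gives
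\begin{equation}\label{conditional}
\Prob(N_0[a_0]>t\mid\omega^+)\le C\sum_{j\ge0}2^{-j}\min\{1,(2^j/t)^s\}\le CG(t).
\end{equation}
We cover the event $\{|R_0|>t,|R_k|>t\}$ by three parts.

\emph{Part 1: $[a_0]\ge[b_0]$.} Then $t<|R_0|\le2N_0[a_0]$. By \eqref{propagate}, for any $\epsilon>0$ one of the inequalities
$$Z_k^+>t/2,\qquad D_k^+>e^{-\epsilon k},\qquad4N_0[a_0]>te^{\epsilon k}$$
holds. The first two depend only on $\omega^+$. By \eqref{conditional} and Lemma \ref{lem:HZ}, this part has probability at most
$$CG(t)\big(t^{-s_0}+e^{(\epsilon s_0-c)k}\big)+CG(te^{\epsilon k}),$$
which is of the required form if $\epsilon$ is small.

\emph{Part 2: $[b_k]\ge[a_k]$.} This is Part 1 for the reversed recursion.

\emph{Part 3: $[a_0]<[b_0]$ and $[b_k]<[a_k]$.} Divide the time interval from $0$ to $k$ into intervals with lengths between $n_0$ and $2n_0$. For one of them, with endpoints $i<j$, we have $[a_i]\le[b_i]$ and $[b_j]\le[a_j]$. Fix this interval, and put $g=g_{j,i}$, $K=K(g)$ and $N=\max\{N_i,N_j\}$. From $[a_j]\le\norm g[a_i]$ and $[b_i]\le\norm{g^{-1}}[b_j]$ we obtain
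$$|R_i|\le2N\norm{g^{-1}}[b_j]\le2NK[a_i],\qquad|R_j|\le2N\norm g[a_i]\le2NK[b_j].$$
Let $Z^-,H^-$ be $Z_i^-,H_i^-$ with the time origin moved to $i$. Let $Z^+,H^+$ be $Z^+_{k-j},H^+_{k-j}$ with the origin moved to $j$. Apply \eqref{propagate} backwards from $i$ and forwards from $j$, and multiply:
\begin{equation}\label{fourterms}
t^2<|R_0||R_k|\le Z^-Z^++2KN\,Z^-H^++2KN\,H^-Z^++4KN^2H^-H^+ .
\end{equation}

The triples $(Z^-,H^-,E_i)$ and $(Z^+,H^+,F_j)$ and the map $g$ are independent. Let $\E'$ denote integration over $g$ alone. Since $N_j=N(\Pi_{j,i}E_i,F_j)$ and $N_i=N(E_i,\Pi_{j,i}^{-1}F_j)$, Lemma \ref{lem:reg}(c) in both directions and \eqref{Ntail} give
\begin{equation}\label{middle}
\E'(K^{s_0};\,N>x)\le C\min\{1,1/x\}\le Cx^{-\kappa},\qquad x>0 .
\end{equation}
In particular $\E'(KN)^{s_0}\le C$. By Lemma \ref{lem:HZ}, each of the first three terms in \eqref{fourterms} exceeds $t^2/4$ with probability at most $Ct^{-2s_0}$.

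The last term exceeds $t^2/4$ only if $K(N/x)^2>1$, where $x=t/(4\sqrt{H^-H^+})$. Since $K\ge1$ and $2s_0>\kappa$, \eqref{middle} bounds the conditional probability of this event by
$$\E'\big(K^{s_0}\min\{1,N/x\}^{2s_0}\big)\le Cx^{-\kappa}.$$
Its probability is thus at most $Ct^{-\kappa}\E(H^-H^+)^{\kappa/2}\le Ce^{-ck}t^{-\kappa}$. We sum over at most $k$ intervals and use $2s_0>\kappa$ once more.
\end{proof}

Write $|x|_*=\min\{1,|x|\}$. Integrating the bound of Proposition \ref{prop:joint} over the levels in $(0,t)$, and decreasing $c$ if necessary, gives
$$\E\min\{|R_0/t|_*,|R_k/t|_*\}^2\le C(e^{-ck}+kt^{-c})G(t).$$
The corresponding expectation with the maximum is at most $CG(t)$. By Cauchy--Schwarz,
\begin{equation}\label{covariance}
\E\,|R_0/t|_*\,|R_k/t|_*\le C\big(e^{-ck}+kt^{-c}\big)G(t).
\end{equation}
Let $y_k$, $k\in\Z$, be the first coordinate of $\mathcal S^k(y,\omega)$, so that $y_k=\Pi_ky$ for $k\ge0$. From \eqref{tail}, \eqref{covariance} and the invariance of $\Lambda$ we get
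\begin{equation}\label{summable}
\int|y|_*\,|y_k|_*\,d\Lambda\le Ce^{-c|k|},\qquad k\in\Z .
\end{equation}
Hence $\sum_{k\in\Z}|y_k|<\infty$ $\Lambda$-a.e., the integral \eqref{Ckappa} converges absolutely, and $C_\kappa$ is continuous. If $\kappa=1$, the symmetry of $\Lambda$ removes the imaginary part of the integrand, including the centering term. In all cases the homogeneity of $\Lambda$ now yields $C_\kappa(sv)=s^\kappa C_\kappa(v)$.

\begin{lemma}\label{lem:bvp}
Fix flats $A$ and $B$ of dimensions $p$ and $q$. If $j-i\ge n_0$, there is a.s.\ a unique solution $(R_n^{i,j})_{i\le n\le j}$ of \eqref{RDE} with $R_i^{i,j}\in A$ and $R_j^{i,j}\in B$. It is a function of $g_{i+1},\dots,g_j$, and for some $\delta\in(0,1)$,
$$\E|R_n^{i,j}-R_n|^\delta\le C\big(e^{-c(n-i)}+e^{-c(j-n)}\big).$$
\end{lemma}

\begin{proof}
The endpoint $R_j^{i,j}$ has to lie in $g_{j,i}A\cap B$. By Lemma \ref{lem:reg}(c) for the last $n_0$ steps, the direction of $g_{j,i}A$ has a density which is bounded uniformly in $j-i$. So the intersection is a.s.\ a single point. Expanding as in \eqref{series}, we see that $\dist(0,g_{j,i}A)$ has uniformly bounded moments of each order less than $\kappa$. By \eqref{Ntail} and the bound in \eqref{Rformula}, a small moment of $R_j^{i,j}$ is uniformly bounded. By reversal, the same is true of $R_i^{i,j}$.

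The difference $X_n=R_n^{i,j}-R_n$ solves the homogeneous equation, so
$$X_n=\Pi_{n,i}P_iX_i+\Pi_{j,n}^{-1}(I-P_j)X_j .$$
The first term is at most $\norm{\Pi_{n,i}|_{F_i}}N_i|X_i|$ in length, and the second is bounded similarly. Apply Lemma \ref{lem:HZ} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem \ref{thm:stable}]
We telescope the characteristic function of a block, in the spirit of \cite{BJMW}. Fix $v$ and put
$$x_k=\skalar{v,R_k}/t_n,\qquad\delta_n=\1_{\{\kappa=1\}}\skalar{v,\mm(t_n)}/t_n,\qquad h=\lceil\log^2n\rceil .$$
By Theorem \ref{thm:tail}, $\delta_n=O(h/n)$. For $r\ge0$ let
$$c_{n,r}=n\,\E\big(e^{ix_0}-1-i\delta_n\big)+n\,\E\big((e^{ix_0}-1)(e^{i(x_1+\dots+x_r)}-1)\big).$$

Fix $r$, write $\delta_n$ as an expectation, and consider the contribution of $\{|R_0|\le\epsilon t_n\}$ as $n\to\infty$. By Karamata's theorem, its contribution to the first term is $O(\epsilon^{1-\kappa})$ if $\kappa<1$, and $O(\epsilon)$ if $\kappa=1$. By Cauchy--Schwarz, its contribution to the second term is $O(\epsilon^{1-\kappa/2})$. On the complement we use \eqref{tail} and $R_k=\Pi_kR_0+g_{k,0}(0)$. It follows that $c_{n,r}$ converges to the integral \eqref{Ckappa} with $W$ replaced by $y_1+\dots+y_r$. By \eqref{summable}, this integral tends to $C_\kappa(v)$ as $r\to\infty$. Moreover, by \eqref{covariance},
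$$|c_{n,r'}-c_{n,r}|\le C\big(e^{-cr}+h^4t_n^{-c}\big),\qquad r\le r'\le h^2 .$$

Let $n'=n'(n)\to\infty$ with $n'\le h^2$. Telescoping and stationarity give
$$\E e^{i(x_1+\dots+x_{n'})}-1-in'\delta_n=\frac1n\sum_{r=0}^{n'-1}c_{n,r}=\frac{n'}n\big(C_\kappa(v)+o(1)\big).$$
Since $n'\delta_n=O(h^3/n)$, we conclude that
\begin{equation}\label{block}
\E\exp\Big(i\sum_{k=1}^{n'}(x_k-\delta_n)\Big)=1+\frac{n'}n\big(C_\kappa(v)+o(1)\big).
\end{equation}

Now put $x_k'=\skalar{v,R_k^{k-h,k+h}}/t_n$. By Lemma \ref{lem:bvp}, $\E|x_k-x_k'|_*=o(n^{-2})$. So we may replace $x_k$ by $x_k'$, both in \eqref{block} and in $\sum_{k\le n}(x_k-\delta_n)$. The sequence $(x_k')$ is stationary and $2h$-dependent. Divide $\{1,\dots,n\}$ into alternating blocks of lengths $h^2$ and $2h$. The number of blocks of each kind is asymptotic to $n/h^2$. Fewer than $h^2+2h$ terms are left over, and their sum tends to $0$ in probability.

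The long blocks are independent, so by \eqref{block} the characteristic function of their centered sum tends to $\exp C_\kappa(v)$. For the short blocks the same argument gives the limit $1$ for every $v$, so their centered sum tends to $0$ in probability. By L\'evy's continuity theorem,
$$t_n^{-1}\big(S_n-\1_{\{\kappa=1\}}\,n\,\mm(t_n)\big)\to Z\quad\text{in law}.$$
In case (III) it remains to apply Lemma \ref{lem:pv}. Finally, Lemma \ref{lem:bvp} shows that $\sum_{k=1}^n(R_k^{0,n}-R_k)$ is bounded in probability. This proves the assertion on boundary value problems.
\end{proof}

\section{When the limit law is nondegenerate}\label{sect:nondeg}

We first express $\Re C_\kappa$ through the sum over a whole cluster, $\Sigma=\sum_{k\in\Z}y_k$. Identities of this type are known for general regularly varying sequences, see \cite{PS}.

\begin{lemma}\label{lem:cluster}
$\Re C_\kappa(v)=0$ if and only if $\skalar{v,\Sigma}=0$ $\Lambda$-a.e.
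\end{lemma}

\begin{proof}
We have $\Re C_\kappa(v)=\int f\,d\Lambda$ with the integrable function
$$f=\cos\Big\langle v,\sum_{k\ge0}y_k\Big\rangle-\cos\Big\langle v,\sum_{k\ge1}y_k\Big\rangle .$$
The weight $w=|y_0|/\sum_{k\in\Z}|y_k|$ is positive and satisfies $\sum_{j\in\Z}w\circ\mathcal S^j=1$. By the invariance of $\Lambda$ and telescoping,
$$\Re C_\kappa(v)=\int w\sum_{j\in\Z}f\circ\mathcal S^{-j}\,d\Lambda=\int w\,\big(\cos\skalar{v,\Sigma}-1\big)\,d\Lambda .$$
This vanishes if and only if $\skalar{v,\Sigma}\in2\pi\Z$ a.e. By homogeneity, that is equivalent to $\skalar{v,\Sigma}=0$ a.e.
\end{proof}

The following lemma completes the proof of Theorem \ref{thm:stable}.

\begin{lemma}
$\skalar{v,\Sigma}=0$ $\Lambda$-a.e.\ if and only if \eqref{cobound} holds. If $M$ has a density, this happens only for $v=0$.
\end{lemma}

\begin{proof}
If \eqref{cobound} holds, then $\skalar{v,y_k}=\skalar{u,y_k-y_{k+1}}$, and these terms sum to $0$.

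For the converse, note that $v=u-M^\top u$ is equivalent to $v=u'-(M^{-1})^\top u'$ with $u'=v-u$. So both conditions are invariant under reversal, and we may assume that Lemma \ref{lem:product} applies. Suppose that $\skalar{v,\Sigma}=0$ a.e. Then
$$\sum_{k\ge0}\skalar{v,y_k}=-\sum_{k<0}\skalar{v,y_k}\qquad dy\,\varpi_y^-(d\omega^-)\,\varpi_y^+(d\omega^+)\text{-a.e.}$$
The left side depends only on $(y,\omega^+)$, and the right side only on $(y,\omega^-)$. By Fubini's theorem there is a measurable function $\psi$ with
\begin{equation}\label{psi}
\sum_{k\ge0}\skalar{v,\Pi_ky}=\psi(y)\qquad dy\,\varpi_y^+(d\omega^+)\text{-a.e.}
\end{equation}

The measure in \eqref{psi} is equivalent to the measure $\varpi$ under which $\omega^+$ has its original law and $y$ has Lebesgue measure on $F_0(\omega^+)$. The class of $\varpi$ is invariant under $y\mapsto2y$, so $\psi(2y)=2\psi(y)$ a.e. Further, $F_0=M_1^{-1}F_1$, and $F_1$ is independent of $g_1$. So under $\varpi$ the pair $\big(g_1,(M_1y,(g_{n+1})_{n\ge1})\big)$ has the measure class of $\mu\otimes\varpi$. We may therefore apply \eqref{psi} at times $0$ and $1$ and subtract. This shows that, almost surely,
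\begin{equation}\label{cohomology}
\psi(y)-\psi(My)=\skalar{v,y}\qquad\text{for Lebesgue-a.e.\ }y .
\end{equation}

The matrices $m$ for which $\psi\circ m-\psi$ agrees a.e.\ with a linear function form a group. By \eqref{cohomology} it contains $\Pi_{n_0}$ a.s., hence a set of positive Haar measure. It is therefore open and contains $2I$. Thus $\psi=\psi(2\,\cdot)-\psi$ is a.e.\ linear, say $\psi=\skalar{u,\cdot}$, and \eqref{cohomology} becomes \eqref{cobound}.

If $M$ has a density, then $M^\top u$ is a.s.\ constant only for $u=0$, and then $v=0$.
\end{proof}

\end{document}
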